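# Punctured Reed–Muller Codes That Achieve Capacity with Low Decoding Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Boolean polynomial of degree $r$ in $m$ variables has $k=\sum_{i\le r}\binom mi$ coefficients. To recover it through a channel of capacity $C$, one needs at least $(1-o(1))k/C$ of its values. We show that this number suffices for a fast algorithm. For every binary memoryless symmetric channel and all orders $r\le c\log m$, we construct $(1+o(1))k/C$ distinct points on which the Reed–Muller (RM) code is decoded with complexity $k(\log m)^{O(1)}$.

The algorithm retrieves the Plotkin components in an order that never increases the noise. For fixed $r$, a second construction approaches capacity and also has linear distance. Finally, we prove that polynomial complexity for orders $r\gg\log m$ would give an efficient decoder of unpunctured RM codes beyond all orders known to date.

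## I. Introduction

This paper asks how few values of a Boolean polynomial must be observed through a noisy channel if the polynomial is to be recovered quickly. The code $\mathrm{RM}(r,m)$ consists of the value tables of all polynomials $f$ of degree at most $r$ on $\mathbb F_2^m$. Its length, dimension, and distance are
$$n=2^m,\qquad k=\sum_{i=0}^r\binom mi,\qquad d=2^{m-r}.$$
For a set $S\subseteq\mathbb F_2^m$, the *punctured code* consists of the words $(f(x))_{x\in S}$. All $k$ coefficients remain information bits, and no point may be used twice.

Throughout, $W$ is a fixed binary memoryless symmetric channel with a finite output alphabet and capacity $C>0$. Constants may depend on $W$, logarithms are binary, and complexity counts operations on words of $O(\log k)$ bits. We say that a sequence of sets $S$ and decoders *achieves capacity* if, as $m\to\infty$,

- the probability of failing to recover $f$ tends to zero, uniformly in $f$;
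- the rate $k/|S|$ tends to $C$.

By Shannon's converse theorem, no higher rate is possible. Earlier work related to this goal falls into three groups.

The first group gives **efficient decoders of the full code**. Majority decoding [1] and recursive decoding [2] square the bias of the noise each time the order is reduced. On a fixed channel, they therefore handle orders $r=O(\log m)$. The algebraic algorithm of Saptharishi, Shpilka, and Volk [3] reaches $r=O(\sqrt m)$ in time polynomial in $n$. In these ranges, however, the rate $k/n$ vanishes.

The second group concerns **capacity**. Under maximum-likelihood decoding, RM codes achieve capacity at low orders [4], [5] and at constant rates [6]–[8]. For orders $r\ge2$, no efficient algorithm is known to match these results on channels with errors. Polar codes [9] and tensor RM codes [10] do have fast decoders, but they change the set of monomials.

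The third group studies **puncturing**. A random set $S$ is of no algorithmic help, since already for $r=1$ it leads to the problem of learning parities with noise. The closest work to ours is that of Dvir and Shpilka [11]. Their *noisy interpolating sets* have size $c_rm^r$, for a constant $c_r$ depending on $r$, and efficiently correct a fraction $2^{-O(r)}$ of adversarial errors. Puncturings over large fields are designed in [12], and in [13] the rate approaches 1 for a fixed number of variables.

For $r=1$ the problem is ordinary linear coding. To our knowledge, it has remained open for every $r\ge2$ whether a punctured binary RM code can achieve capacity with polynomial decoding complexity. The following theorems answer this question. A set is called *explicit* if it is constructed deterministically in time polynomial in $k$.

**Theorem 1.** *There exist $c,\beta>0$ such that for all large $m$ and all $1\le r\le c\log m$, there is an explicit set $S\subseteq\mathbb F_2^m$ of size*
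$$|S|\le(1+m^{-\beta})\,k/C$$
*on which $\mathrm{RM}(r,m)$ is decoded with complexity $k(\log m)^{O(1)}$ and error probability at most $\exp(-m^{1/40})$.*

**Theorem 2.** *Fix $r\ge2$ and $\varepsilon>0$. There exists $\delta>0$ such that for all large $m$, there is an explicit set $S$ of size $|S|\le(1+\varepsilon)k/C$ on which $\mathrm{RM}(r,m)$ is decoded in polynomial time with error probability at most $e^{-\delta|S|}$. This holds even if an adversary, who sees the codeword and the channel output, replaces $\delta|S|$ output symbols.*

On a noiseless channel, Theorem 2 gives noisy interpolating sets in the sense of [11] whose rate is arbitrarily close to 1. The algorithm behind Theorem 1 also applies to the full code, of which it reads only a small part.

**Corollary 3.** *There exists $c'>0$ such that for $1\le r\le c'\sqrt m$, all coefficients of a word of $\mathrm{RM}(r,m)$ are recovered on $W$ with vanishing error probability and complexity $2^{O(r^2+r\log m)}$. For $r=o(\sqrt m)$, this complexity is $n^{o(1)}$.*

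The last theorem shows why Theorem 1 stops at logarithmic orders.

**Theorem 4.** *Let $r/\log m\to\infty$. Suppose that $\mathrm{RM}(r,m)$ is decoded on some explicit set with complexity $k^{O(1)}$ and vanishing error probability, on a fixed binary symmetric channel. Then some full codes $\mathrm{RM}(r,g)$ with $r/\sqrt g\to\infty$ are decoded on the same channel, with vanishing error probability, by a randomized algorithm that is polynomial in their length $2^g$.*

Theorem 4 places no restriction on the rate. Its conclusion would go beyond the range of [3], which is a long-standing open problem. It is a reduction rather than an unconditional lower bound. Also, our results do not give a capacity-achieving decoder for the unpunctured code.

Our proofs use several known techniques. From Dumer [2] we take the Plotkin recursion that is stopped at first-order codes, and the analysis of each step with all earlier steps assumed correct. We process the two components in the opposite order, which is the triangular order of Newton interpolation. Every end node then sees the original channel. The price is that some end nodes keep a high order. These are decoded by the algorithm of [3], and we show that they are too rare to affect the rate.

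Sections II and III describe the set $S$ and its decoder. The decoder is analyzed in Section IV, and Theorem 1 and Corollary 3 are proven in Section V. Section VI is devoted to Theorem 2. Section VII proves Theorem 4 and lists open problems.

## II. Recursive puncturing of RM codes

Hard decisions convert $W$ into a binary symmetric channel whose crossover probability is at most some $p\in(0,1/2)$. Let $Q$ be the Gaussian tail function, and fix $\theta\in(0,1]$ such that $Q(2\theta)>p$. The construction depends on an integer $G$ that satisfies
$$G\ge\tfrac1{10}\log m,\qquad r\le\theta^2G,\qquad rG\le m.\tag{1}$$
We put
$$L=2^G,\qquad G_j=G\max(j,1)\quad(j\ge0).$$

We need one short linear code. Guruswami and Xia [14] proved that there is an absolute constant $\mu$ with the following property. For every large power of two $L$, a polar code of length $L$ and dimension
$$b\ge CL\,\bigl(1-O(L^{-1/\mu})\bigr)\tag{2}$$
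can be constructed in time polynomial in $L$. It is decoded on $W$ with complexity $L(\log L)^{O(1)}$ and error probability at most $2^{-L^{0.49}}$.

Let $z_1,\dots,z_L\in\mathbb F_2^b$ be the columns of its generator matrix. The codewords are then the lists $(\ell(z_i))$, where $\ell$ is a linear form. We assume that all $z_i\neq0$. Indeed, a zero column can be deleted, and the decoder can draw the corresponding channel output itself. We also number the vectors of $\mathbb F_2^G$ as $w_1,\dots,w_L$.

A *node* $(g,j)$ represents a polynomial $f$ of degree at most $j$ in the last $g$ variables, where $g\ge G_j$. We assign to it a set $S(g,j)\subseteq\mathbb F_2^g$ by the first of the following rules that applies.

**Rule E (end).** If $j=0$ or $g=G_j$, then
$$S(g,j)=\{0^{g-G_j}\}\times\mathbb F_2^{G_j}.$$

**Rule B (block).** If $j=1$ and $g\equiv G\pmod b$, write $f=u+\ell$. Here $\ell$ is a linear form in the first $b$ of the $g$ variables, and $u$ is an affine function of the others. Then
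$$S(g,1)=\bigl(\{0^b\}\times S(g-b,1)\bigr)\ \cup\ \bigl\{(z_i,0^{g-b-G},w_i):\ i\le L\bigr\}.$$

**Rule P (Plotkin).** Otherwise, write $f=u+xv$, where $x$ is the first of the $g$ variables. The polynomials $u$ and $v$ do not involve $x$ and have degrees at most $j$ and $j-1$. Then
$$S(g,j)=\bigl(\{0\}\times S(g-1,j)\bigr)\ \cup\ \bigl(\{1\}\times S(g-1,j-1)\bigr).$$

Both recursive rules preserve the condition $g\ge G_j$. Both unions are disjoint, and the labels $w_i$ keep the points of Rule B distinct even if some columns $z_i$ coincide. We take $S=S(m,r)$.

The recursion forms a tree with two kinds of leaves. An *end leaf* of order $j$ is a node to which Rule E applies. A *block leaf* is the second part of the union in Rule B. The leaves partition both the set $S$ and the $k$ coefficients.

With each leaf we associate the set $A$ of variables at which its path from the root turned to $v$ in Rule P. An end leaf of order $j$ has $|A|=r-j$, and a block leaf has $|A|=r-1$.

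**Lemma 5.** *The tree has at most $k$ leaves, of which at most $k/b$ are block leaves. The number $N_j$ of end leaves of order $j$ satisfies*
$$N_0\le 2rbk/m,\qquad N_j\le k\,(2r/m)^j\quad(j\ge1).$$

*Proof.* Each leaf holds at least one coefficient, and each block leaf holds $b$ of them. This gives the first two claims.

For $i\le r\le m/2$, we have $\binom m{i-1}/\binom mi\le2r/m$. Therefore
$$\binom m{r-j}\le k\,(2r/m)^j.\tag{3}$$
The path to an end leaf turns to $v$ exactly at the variables of $A$, and to $u$ in all other steps. Thus $A$ determines the end leaf, and $N_j\le\binom m{r-j}$.

Finally, an end leaf of order 0 is produced by Rule P at a node of order 1. For each set $A$ of size $r-1$, the nodes of order 1 form a chain. Rule P is used fewer than $b$ times on this chain, because it is not used again once $g\equiv G\pmod b$. Hence $N_0\le b\binom m{r-1}$. $\square$

## III. Recursive decoding

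Since $W$ is symmetric, its output alphabet has an involution that exchanges the output distributions of 0 and 1. To *add* a known bit to an output symbol means to apply this involution if the bit is 1. The result is distributed as the output of $W$ for the sum of the transmitted bit and the added bit.

> **Algorithm $\Psi(g,j)$.** The input is the channel output on $S(g,j)$.
>
> 1. *Rule E.* Decode the code $\mathrm{RM}(j,G_j)$ by Lemma 6 below.
> 2. *Rule B.* Find $\hat u$ by running $\Psi(g-b,1)$ on the first part. Add $\hat u(0,w_i)$ to the $i$th symbol of the second part, and find $\hat\ell$ by the polar decoder. Output $\hat u+\hat\ell$.
> 3. *Rule P.* Find $\hat u$ by running $\Psi(g-1,j)$ on the first part. Add the values of $\hat u$ to the second part, and find $\hat v$ by running $\Psi(g-1,j-1)$ there. Output $\hat u+x\hat v$.

For the end leaves, we need a version of the algorithm of [3] with a small error probability. We use two published results on the erasure channel.

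- RM codes whose rates tend to $R\in(0,1)$ have vanishing block error probability for every erasure probability $q<1-R$ [6].
- For fixed $0<p<q<1$, there exists $c_1>0$ with the following property. If a binary linear code of distance $d$ fails with probability at most $1/2$ at erasure probability $q$, then it fails with probability at most $e^{-c_1d}$ at erasure probability $p$. This follows from the threshold theorem of Tillich and Zémor [15].

**Lemma 6.** *For all large $g$ and all $j\le\theta\sqrt g$, the code $\mathrm{RM}(j,g)$ is decoded on $W$ with complexity $O(2^{4g})$ and error probability at most $\exp(-c_12^{g/3})$.*

*Proof.* Let $y$ be the word of hard decisions, and let $U$ be its set of errors. Put $a=\lfloor g/2-\theta\sqrt g\rfloor$, and fix $q$ with $p<q<Q(2\theta)$.

By the central limit theorem, the rate of $\mathrm{RM}(g-a-1,g)$ tends to $1-Q(2\theta)<1-q$. Its distance is $2^{a+1}\ge2^{g/3}$. By the two results above, this code corrects the erasure pattern $U$ except with probability $\exp(-c_12^{g/3})$.

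Assume that it does. Its dual code is $\mathrm{RM}(a,g)$. Hence for every $u\in U$, there is a polynomial $h_u$ of degree at most $a$ that equals 1 at $u$ and vanishes on $U\setminus\{u\}$.

We now repeat the test of [3]. A point $x$ belongs to $U$ if and only if some polynomial $h$ of degree at most $a$ satisfies
$$\sum_{u\in\mathbb F_2^g}y(u)h(u)\varphi(u)=\varphi(x)\qquad\text{for all }\varphi\text{ with }\deg\varphi\le a+1.\tag{4}$$
Indeed, $j+2a+1<g$, and a polynomial of degree less than $g$ sums to zero over $\mathbb F_2^g$. So the left side of (4) equals $\sum_{u\in U}h(u)\varphi(u)$. If $x\in U$, then $h=h_x$ is a solution.

Conversely, let $h$ be a solution. Taking $\varphi=1$, we see that $h(u)=1$ for some $u\in U$. Taking $\varphi=h_u\lambda$, we obtain $\lambda(u)=h_u(x)\lambda(x)$ for every affine function $\lambda$. The choice $\lambda=1$ gives $h_u(x)=1$, and therefore $x=u$.

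For each of the $2^g$ points $x$, condition (4) is a linear system of size at most $2^g$ in the coefficients of $h$. Solving these systems yields $U$, and the Möbius transform of the corrected word yields the polynomial. If the resulting polynomial has degree above $j$, the decoder outputs zero. $\square$

By (1), an end leaf of order $j$ satisfies $j\le\theta\sqrt{G_j}$. Thus Lemma 6 applies to every end leaf.

*Discussion.* The decoder of [2] first estimates $v$ from the sum of the two halves of the received word. This reduces the order, but makes the channel noisier. Algorithm $\Psi$ never combines two noisy symbols. In return, it must first find a polynomial $u$ of the full order $j$ without help from the second half. An end leaf of order $j\ge1$ accordingly uses $L^j$ points. Lemma 5 offsets this cost by the factor $(2r/m)^j$.

## IV. Analysis of the recursive algorithm

### A. Intermediate outputs

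Let $c_J$ be the coefficient of the monomial $x^J=\prod_{i\in J}x_i$ in the transmitted polynomial $f$. Consider a leaf with the set $A=\{a_1<\dots<a_s\}$, and let $I$ be its set of free variables.

- For an end leaf of order $j$, the set $I$ consists of the last $G_j$ variables.
- For a block leaf, it consists of the $b$ variables of the block and the last $G$ variables.

All variables of $A$ precede those of $I$. Each point of the leaf has the form $\mathbf 1_A+z$, where $z$ is supported on $I$. For $B\subseteq A$ and $t\le s$, define
$$D_B(z)=\sum_{J\subseteq I}c_{B\cup J}\,z^J,\qquad u_t(z)=\sum_{\{a_1,\dots,a_{t-1}\}\,\subseteq\, B\,\subseteq\, A\setminus\{a_t\}}D_B(z).\tag{5}$$
Here $\deg D_B\le r-|B|$. We classify the proper subsets of $A$ by the first element that they omit, and obtain
$$f(\mathbf 1_A+z)=D_A(z)+\sum_{t=1}^su_t(z).\tag{6}$$

The function $u_t$ lists the values, on this leaf, of the component $u$ split off by Rule P at the variable $a_t$. All its coefficients are decoded before the leaf is reached.

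Thus $\Psi$ can be run as a single pass over the leaves, whose list is prepared together with $S$. At each leaf, it adds the current estimates of $u_1,\dots,u_s$ to the received symbols. At a block leaf, it also adds the estimates of $D_A(0,w_i)$. It then calls the decoder of that leaf.

### B. Error probability

**Lemma 7.** *Under conditions (1), for large $m$, algorithm $\Psi(m,r)$ has error probability at most $\exp(-2^{G/4})$.*

*Proof.* We use the standard argument for successive decoding [2], [9]. For each leaf, let $F$ be the event that its decoder fails when the added bits are computed from the true coefficients. If none of these events occurs, then by induction over the leaves, all added bits and all decisions of $\Psi$ are correct. So the error probability is at most $\sum\Pr F$.

By (6), when the true bits are added, the decoder of a leaf receives a word of its own code sent over $W$. This word is $D_A$ at an end leaf, and $(\ell(z_i))$ at a block leaf. Since $G_j\ge G$, we have
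$$\Pr F\le\max\bigl\{\exp(-c_12^{G/3}),\ 2^{-L^{0.49}}\bigr\}.$$
By Lemma 5 and (1), the number of leaves is at most
$$k\le(m+1)^r\le2^{11rG}\le2^{11G^2}.\tag{7}$$
The claim follows, because $G\to\infty$. $\square$

### C. Complexity

**Lemma 8.** *Under conditions (1), algorithm $\Psi(m,r)$ has complexity $2^{O(rG)}$. If $G=\lceil\frac1{10}\log m\rceil$, it has complexity $k(\log m)^{O(1)}$, and*
$$\sum_{j=0}^rN_j\,2^{4G_j}=O(kr\,m^{-1/2}).\tag{8}$$

*Proof.* Consider an end leaf of order $j$. We sum fewer than $2^r$ polynomials $D_B$, each with at most $2^{G_j}$ coefficients. We then apply the Möbius transform and use Lemma 6. Since $r\le G\le G_j$, this takes $O(2^{4G_j})$ operations.

At a block leaf, $|I|\le b+G\le2L$. A polynomial $D_B$ with $|B|=r-i$ therefore has at most $(3L)^i$ terms. It is evaluated on the leaf in $O(rL(3L)^i)$ operations. So every leaf costs $2^{O(rG)}$, and (7) gives the first claim.

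Now let $G=\lceil\frac1{10}\log m\rceil$, so that $2^r\le L\le2m^{1/10}$. By Lemma 5 and the inequality $b\le L$,
$$\sum_jN_j2^{4G_j}\le\frac{2rkL^5}{m}+k\sum_{j\ge1}\Bigl(\frac{2rL^4}{m}\Bigr)^j=O(kr\,m^{-1/2}).$$
This is (8). In particular, all end leaves together cost $o(k)$.

For the block leaves, we store the value vectors of the functions (5) when they are first needed. The blocks of Rule B occupy the same positions on all paths, so there are at most $m/b$ sets $I$. Also, $L/b=O(1)$ by (2).

First, the vector of $D_B$ depends only on the pair $(B,I)$. The sums $u_t$ involve only the sets $B$ of size $r-i$ with $i\ge2$. By (3), all these vectors cost
$$\sum_{i\ge2}k\Bigl(\frac{2r}m\Bigr)^i\,\frac mb\cdot O\bigl(rL(3L)^i\bigr)=O(kr^3L^2/m)=o(k).$$

Second, the vector of $u_t$ depends only on the triple $(A\setminus\{a_t\},t,I)$. There are at most $r\binom m{r-2}m/b$ such triples. Each vector is a sum of at most $2^r$ stored vectors of length $L$. Together they cost $O(kr^32^r/m)=o(k)$.

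It remains to process at most $k/b$ block leaves. At each of them, we add $r-1$ stored vectors, evaluate an affine function of $G$ variables at $L$ points, and run the polar decoder. This takes $L(\log m)^{O(1)}$ operations per leaf, and $k(\log m)^{O(1)}$ in total. $\square$

## V. Rate of the punctured code

*Proof of Theorem 1.* Take $G=\lceil\frac1{10}\log m\rceil$ and $c=\theta^2/10$. Then (1) holds for all $r\le c\log m$ and large $m$. A block leaf has at most $L$ points, and an end leaf of order $j$ has $2^{G_j}$ points. Lemma 5 and estimates (2) and (8) give
$$|S|\le\frac Lb\,k+\sum_jN_j2^{G_j}\le\frac kC\Bigl(1+O(m^{-1/(10\mu)})+O(rm^{-1/2})\Bigr).$$
So any positive $\beta<\min\{1/(10\mu),1/2\}$ will do.

The complexity is given by Lemma 8. The error probability is given by Lemma 7, since $2^{G/4}\ge m^{1/40}$. Finally, the tree has at most $k$ leaves and depth at most $m\le k$, and the polar code is constructed in time polynomial in $L\le m$. Hence $S$ is explicit. $\square$

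*Proof of Corollary 3.* Take
$$G=\max\bigl\{\lceil\tfrac1{10}\log m\rceil,\ \lceil r/\theta^2\rceil\bigr\}.$$
Conditions (1) hold for $r\le\theta\sqrt m/2$ and large $m$. We read only the positions of $S$ and apply Lemmas 7 and 8, noting that $rG=O(r^2+r\log m)$. $\square$

*Discussion.* Corollary 3 makes no claim about the rate, and it can also be obtained by running the algorithm of [3] on small subspaces. The point of Theorem 1 is that this costly algorithm is needed for only a vanishing share of the coefficients. Nearly all coefficients belong to block leaves, where any good linear code can be used.

## VI. Punctured codes of fixed order with linear distance

The leaves of Section II are short, so an adversary can destroy any one of them. For fixed $r$, we replace them by a bounded number of long parts. As before, a small set of exceptional coefficients is found first, at a low rate. The others are protected by a product code [16] with a short inner code [17]; products with high-rate codes play a similar role in [10].

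We use the following result of Dvir and Shpilka [11]. For every $r$, there exist $c_r,\sigma_r>0$ and, for every $m'$, an explicit list of at most $c_r(m')^r$ points of $\mathbb F_2^{m'}$ with this property: any polynomial of degree at most $r$ is recovered in polynomial time from its values on the list, even if a fraction $\sigma_r$ of them is wrong. We allow the list to contain repeated points.

*Proof of Theorem 2.* We choose a small $\eta\in(0,C)$ and a large integer $t\ge r$ below. In this section, $b$ and $L$ have new meanings. Split the variables into $t$ blocks of size
$$b=\bigl\lfloor(m-\lceil(r+1)\log m\rceil)/t\bigr\rfloor$$
and a remaining set $\Lambda$. Then $|\Lambda|\ge(r+1)\log m$ and $|\Lambda|=O(\log m)$.

Call a monomial *regular* if it has one variable in each of $r$ distinct blocks. Every other monomial of degree at most $r$ meets at most $r-1$ blocks.

**Step 1: the exceptional coefficients.** Choose a constant $g$ such that $\mathrm{RM}(r,g)$, punctured at the origin, has maximum-likelihood error probability at most $\sigma_r/4$ on $W$. This is possible by the Bhattacharyya bound, since the code has $2^{O(g^r)}$ words and distance at least $2^{g-r}-1$.

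Take any $r-1$ blocks together with $\Lambda$. They span a coordinate subspace of dimension $m'$, where $b\le m'\le rb$. Let $a_1,\dots,a_M$ be the Dvir–Shpilka list in this subspace. We have $M=\Omega(m^r)$, because the list determines all polynomials of degree at most $r$ on the subspace.

In the coordinates of one further block, choose $g$-dimensional subspaces $V_1,\dots,V_M$ that meet pairwise only in zero. For example, take distinct lines of $\mathbb F_{2^g}^{\lfloor b/g\rfloor}$. We include in $S$ the points
$$a_s+v,\qquad s\le M,\quad v\in V_s\setminus\{0\}.$$
These points are distinct. We call them a *part*, and the points with a common index $s$ a *group*.

The restriction of $f$ to $a_s+V_s$ has degree at most $r$. So each group gives an estimate of $f(a_s)$ with error probability at most $\sigma_r/4$. If at most a fraction $\sigma_r$ of the groups fail, we recover $f$ on the coordinate subspace. We do this for all $\binom t{r-1}$ choices of blocks, and obtain all nonregular coefficients.

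**Step 2: the regular coefficients.** Take an explicit linear outer code of dimension $b$ and length $L\le(1+\eta)b$ that corrects any $\delta_0L$ errors in polynomial time. Here $\delta_0>0$ depends only on $\eta$; concatenated codes [17] have these properties. Let $z_1,\dots,z_L$ be the columns of its generator matrix.

Take also a fixed linear $[n_0,k_0]$ inner code with $k_0/n_0\ge C-\eta$ and error probability at most $\delta_0^r/8$ on $W$. Cut the outer codeword into pieces of $k_0$ bits, pad the last piece with zeros, and encode each piece by the inner code. Let $z'_1,\dots,z'_{L'}$ be the generator columns of the resulting code, where $L'=n_0\lceil L/k_0\rceil$.

For any $r$ blocks, we include in $S$ a part that consists of the points
$$(z'_{s_1},z_{s_2},\dots,z_{s_r}),\qquad s_1\le L',\quad s_2,\dots,s_r\le L,$$
written in these blocks. We make these points distinct by giving them different labels in the variables of $\Lambda$. All other variables are zero.

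Add the known contribution of the nonregular monomials to the outputs. The transmitted symbol then becomes $T(z'_{s_1},z_{s_2},\dots,z_{s_r})$, where $T$ is the multilinear form given by the regular coefficients of these blocks. The part splits into groups, each of which is a word of the inner code. Decoding the groups gives an estimate of the array
$$\bigl(T(z_{s_1},\dots,z_{s_r})\bigr)_{s_1,\dots,s_r\le L}.$$

This array belongs to the $r$-fold product of the outer code. Decoding along one axis after another corrects any pattern of fewer than $(\delta_0L)^r$ errors. Indeed, after the first axis, fewer than $(\delta_0L)^{r-1}$ lines are wrong, and induction applies to each slice across these lines. Since $k_0\lceil L/k_0\rceil\le2L$, we recover $T$ whenever less than a fraction $\delta_0^r/2$ of the groups fail.

**Step 3: rate and error probability.** Since $k\sim(tb)^r/r!$, we have
$$|S|\le\binom t{r-1}c_r(rb)^r2^g+\binom trL'L^{r-1}\le(1+o(1))\,k\left(\frac{c''}t+\frac{(1+\eta)^r}{C-\eta}\right).$$
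Here $c''$ depends only on $r$ and $W$. For small $\eta$ and large $t$, this is at most $(1+\varepsilon)k/C$.

There is a bounded number of parts. Each has $\Omega(m^r)$ disjoint groups, while $|S|=O(m^r)$. Different parts may share points, which does not affect the union bound below.

As in Lemma 7, analyze Step 2 with the true nonregular coefficients. Within a part, the channel makes the groups fail independently, each with probability at most a quarter of the tolerated fraction. By Hoeffding's inequality, at most half of that fraction fails in every part, except with probability $e^{-\Omega(m^r)}$.

The adversary spoils at most $\delta|S|$ further groups in each part. For small enough $\delta$, the total stays below the tolerated fraction, and the error probability is at most $e^{-\delta|S|}$. $\square$

*Discussion.* The code of Theorem 2 has distance greater than $\delta|S|$. Otherwise, the adversary could make the outputs of two different polynomials identically distributed.

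## VII. Higher orders and open problems

*Proof of Theorem 4.* The set $S$ is explicit, so $|S|\le k^\kappa$ for some constant $\kappa\ge1$. Put
$$g=\min\{m,\lceil3\kappa\log k\rceil\}.$$
Since $2^r\le k\le2^m$, we have $g\ge r$ and $2^g\ge k$. Since $k\le(m+1)^r$, we also have $g=O(r\log m)$. Therefore $r^2/g\to\infty$.

Let $y$ be the noisy value table of a polynomial $F\in\mathrm{RM}(r,g)$. If $g=m$, let $\pi$ be the identity map. Otherwise, let $\pi:\mathbb F_2^m\to\mathbb F_2^g$ be a uniformly random surjective linear map. Two given points then collide with probability less than $2^{-g}$. So $\pi$ is injective on $S$ except with probability $k^{2\kappa}2^{-g}\le1/k$.

When $\pi$ is injective on $S$, the symbols $y(\pi(x))$, $x\in S$, are the values of $f=F\circ\pi$ with independent errors. Since $\deg f\le r$, the assumed decoder finds $f$ with probability $1-o(1)$. Composing $f$ with a linear right inverse of $\pi$ gives $F$. All steps take time polynomial in $k$ and $2^g$, and hence polynomial in $2^g$. $\square$

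Thus, for orders up to $c\log m$, efficient interpolation is possible at the best rate. For orders $r\gg\log m$, efficient interpolation at any rate requires a new algorithm for the full RM codes. Several questions remain.

- Theorem 1 keeps the channel fixed. How fast may its capacity tend to zero as $m$ grows? The unpunctured code is the extreme case of this question.
- Theorem 4 relies on the difficulty of correcting errors, and gives no such obstacle for erasures or for repeated points. Which orders allow capacity with quasi-linear complexity in these two models?
- The constant $\delta$ in Theorem 2 is small and declines quickly with $r$. What is the best trade-off between rate and distance for efficiently decodable puncturings?
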